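# Reaction diffusion equations with general absorption: exact criteria for universal bounds, with applications to uniqueness and stationary solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative classical solutions of $u_t=Lu+f(x,u)$ on $\mathbb R^n\times(0,\infty)$, where $L$ is a non-degenerate elliptic operator and no growth restriction is imposed at infinity. For $f=-h(u)$, with no monotonicity or convexity assumption, we give necessary and sufficient conditions for a single function $M(x,t)$ to dominate all solutions. Let $H'=h$. Such a bound exists for every $L$ if and only if $h$ is eventually positive and
$$\int^\infty\frac{du}{h(u)}<\infty,\qquad \lim_{a\to\infty}\int_a^\infty\frac{du}{\sqrt{H(u)-H(a)}}=0 .$$
It exists for at least one $L$, or equivalently for the Laplacian, if and only if $h$ is eventually positive and both integrals are finite. The two criteria are different. We also answer questions of Pinsky about uniqueness for the Cauchy problem and its relation to the boundedness of stationary solutions.

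## 1. Introduction and statement of results

Our subject is the Cauchy problem
$$
\begin{aligned}
&u_t=Lu+f(x,u),\quad (x,t)\in\mathbb R^n\times(0,\infty);\\
&u(x,0)=g(x),\quad x\in\mathbb R^n;\qquad u\ge0,
\end{aligned}\tag{1.1}
$$
where
$$L=\sum_{i,j}a_{i,j}(x)\partial_i\partial_j+\sum_i b_i(x)\partial_i .$$
The coefficients are locally Hölder continuous, the symmetric matrix $\mathcal A(x)=(a_{i,j}(x))$ is positive definite, and $f$ is locally Lipschitz. Solutions are $C^{2,1}$ for $t>0$ and continuous for $t\ge0$. A *stationary solution* is a solution $W\ge0$ of $LW+f(x,W)=0$ on $\mathbb R^n$. A *universal bound* is a continuous function $M$ on $\mathbb R^n\times(0,\infty)$ which dominates every solution of (1.1), whatever the initial data. We write
$$\Gamma(v)=\langle\mathcal A\nabla v,\nabla v\rangle,\qquad F_R(u)=\max_{|x|\le R}f(x,u).$$

Pinsky [12] proved that a universal bound exists for every $L$ if, for each $R$, there are $m\ge0$ and $\epsilon>0$ with
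$$F_R(u)\le-u\Big(\prod_{i=1}^m\log^{(i)}u\Big)^2(\log^{(m+1)}u)^{2+\epsilon}\quad\text{for large }u.\tag{1.2}$$
Here $\log^{(i)}$ is the iterated logarithm. His examples show that (1.2) is sharp within this scale. We find the exact condition.

Call $h$ an *absorption rate* if it is positive and locally Lipschitz on some half-line $[u_0,\infty)$, $u_0>0$. For $a\ge u_0$ put
$$H(a)=\int_{u_0}^ah,\qquad \tau(a)=\int_a^\infty\frac{du}{h(u)},\qquad \rho(a)=\int_a^\infty\frac{du}{\sqrt{2(H(u)-H(a))}} .$$
Thus $\tau(a)$ is the time in which $v'=-h(v)$ descends from infinity to $a$. The interval $(-\rho(a),\rho(a))$ is the maximal interval of existence of the solution $W_a$ of
$$W''=h(W),\qquad W(0)=a,\qquad W'(0)=0 .$$
We use three conditions, each of which includes the requirement that $h$ be an absorption rate:
$$\tau(a)<\infty;\tag{H-1}$$
$$\rho(a)<\infty;\tag{H-2}$$
$$\lim_{a\to\infty}\rho(a)=0.\tag{H-3}$$
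The first two do not depend on $a$, and (H-2) is the condition of Keller [7] and Osserman [11]. All three persist when $h$ is increased. For the necessity statements we assume
$$f=f(u),\qquad f(0)\ge0,\qquad \sup f<\infty,\tag{F-1}$$
so that spatially constant solutions are global and nonnegative.

A continuous function $u$ on a space-time cylinder is an *$h$-subsolution* if, at each point with $t>0$ and $u\ge u_0$, it is locally $C^{2,1}$ and satisfies $u_t\le Lu-h(u)$.

**Theorem 1.**

*i. If $-F_R$ satisfies (H-1) and (H-3) for each $R$, then (1.1) has a universal bound for every $L$. More precisely, every $h$-subsolution on $\bar B_R\times[0,t]$ satisfies, for $A\ge u_0$,*
$$\max_{|x|\le R/2}u(x,t)\le A\quad\text{whenever}\quad \tau(A)\le ct\ \text{ and }\ \sup_{a\ge A}\rho(a)\le cR.\tag{1.3}$$
*The constant $c>0$ depends only on $n$, the ellipticity bounds of $L$ on $B_R$, and $R\sup_{B_R}|b|$.*

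*ii. Assume (F-1). If (1.1) has a universal bound for every $L$, then $-f$ satisfies (H-1) and (H-3).*

The solutions of $v'=-h(v)$ and the functions $W_a(x_1)$ show that, for $L=\Delta$, only the value of $c$ can be improved in (1.3).

**Theorem 2.** *Under (F-1), the following are equivalent:*

*(a) (1.1) has a universal bound for at least one $L$;*

*(b) (1.1) has a universal bound for $L=\Delta$;*

*(c) $-f$ satisfies (H-1) and (H-2).*

Suppose that $h$ is nondecreasing and satisfies (H-2). Then $(u-u_0)/\sqrt{H(u)}$ is bounded for large $u$, so $1/h\le(u-u_0)/H\le C/\sqrt H$ and (H-1) holds. Also
$$H(a+s)-H(a)\ge\max\big(H(u_0+s),\,sh(a)\big),$$
so (H-3) holds by dominated convergence. This gives the following.

**Corollary 1.** *Assume (F-1), let $f$ be nonincreasing for large $u$, and fix any $L$. A universal bound exists if and only if $-f$ satisfies (H-2).*

The same observation shows that (1.2) implies the hypothesis of Theorem 1. Without monotonicity, the answer can depend on $L$.

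**Example 1.** Let $f$ satisfy (F-1), with
$$-f(u)=h(u)=u^4|\sin u|+e^{-u^\beta},\qquad u\ge1,$$
where $\beta>0$. Condition (H-2) holds since $H\asymp u^5$ at infinity. The interval $|u-k\pi|\le\pi/2$ contributes an amount of order $k^{\beta-4}$ to $\tau$, so (H-1) holds exactly when $\beta<3$.

The increment $H(a+s)-H(a)$ is at least $ca^4s^2+se^{-(a+1)^\beta}$ for $s\le1$, and at least $cs(a+s)^4$ for $s\ge1$. For $a=k\pi$ and $s\le1$ it is at most $Ca^4s^2+se^{-a^\beta}$. Hence $\rho(a)\le C(a^{\beta-2}+a^{-3/2})$ and $\rho(k\pi)\ge ck^{\beta-2}$.

Consequently a universal bound exists for all $L$ if $\beta<2$, for $\Delta$ but not for all $L$ if $2\le\beta<3$, and for no $L$ if $\beta\ge3$. Here $f$ does not even tend to $-\infty$.

**Remark.** For $L=\Delta$, solutions blowing up on the parabolic boundary were studied by Bandle, Díaz and Díaz [1]. Véron [15] obtained a universal bound under (H-1) and (H-2) when $h$ is nondecreasing and superadditive up to a constant. See [8, 10, 13] for related results with monotone or convex absorption. The barriers in [12, 15] are sums of a spatial blow-up profile and a solution of the ordinary differential equation, and this construction needs superadditivity. For the elliptic equation with non-monotone $h$, Dumont, Dupaigne, Goubet and Rădulescu [3] showed that (H-2) is equivalent to $\liminf_{a\to\infty}\rho(a)=0$. By Theorem 1, the parabolic problem for general $L$ requires the full limit, together with (H-1).

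Under growth conditions on $L$ we obtain the best possible bound. Consider
$$\text{there is } d\in C^2(\mathbb R^n)\text{ with } d\ge1,\ \lim_{|x|\to\infty}d=\infty,\ \Gamma(d)\le C,\ Ld\le Cd;\tag{L-1}$$
$$\text{the same } d\text{ satisfies }\Gamma(d)\ge1/C\text{ outside a compact set}.\tag{L-2}$$
The assumptions $\mathcal A\le C(1+|x|^2)I$ and $|b|\le C(1+|x|)$ of [12] give (L-1), with $d=\log(e+|x|^2)$. Both conditions hold for $\Delta$, with $d=\sqrt{1+|x|^2}$. For questions of uniqueness we use
$$f(x,0)=0,\qquad f(x,u)\le C_0u.\tag{F-2}$$

**Theorem 3.** *Let $f(x,u)\le-h(u)$ for all $x$ and all $u\ge u_0$, where $h$ satisfies (H-1) and (H-2). Assume (L-1), and assume either (L-2) or that $h$ is eventually nondecreasing. Then every solution of (1.1) satisfies*
$$u(x,t)\le A\quad\text{whenever } A\ge u_0\text{ and }\tau(A)\le t .$$
*In particular, stationary solutions are bounded by $u_0$. If (F-2) also holds, then $u=0$ is the only solution with $g=0$.*

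For the Laplacian, (H-2) also decides uniqueness.

**Theorem 4.** *Let $L=\Delta$ and $f=-h(u)$, where $h(0)=0$ and $h$ is an absorption rate with*
$$\int^\infty\frac{u\,du}{H(u)}<\infty.\tag{1.4}$$
*Then $u=0$ is the only solution of (1.1) with $g=0$ if and only if (H-2) holds.*

Condition (1.4) follows from (H-2), because then $u/\sqrt H$ is bounded at infinity. It also follows from (H-1), because the Cauchy–Schwarz inequality gives $u/H(u)\le\frac4u\int_{u/2}^u1/h$. When (H-2) fails, $W_a(x_1)$ is an unbounded stationary solution. Theorems 2–4 therefore yield the following.

**Corollary 2.** *Let $L=\Delta$ and $f=-h(u)$, where $h(0)=0$ and (H-1) holds. Each of the following is equivalent to (H-2): existence of a universal bound; uniqueness for $g=0$; boundedness of all stationary solutions.*

**Remark.** It was conjectured in [12] that uniqueness persists for $\Delta$ when the absorption is super-linear but too weak for (1.2). This fails for $h=u\log^\beta(1+u)$ with $1<\beta\le2$. Nguyen Phuoc and Véron [10] found nonuniqueness in this range for certain unbounded data. For convex $h$, Theorem 4 can be deduced from the arguments of [12, 13]. Its new content is the absence of structural assumptions.

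We now turn to arbitrary $L$. Let (P) denote the following hypotheses from [12]: $f(x,0)=0$, and $\sup_xf(x,\cdot)$ is locally Lipschitz and satisfies (1.2). They imply (F-2). Let (G) denote the condition that
$$G(u)=\sup_x\sup_{v\ge u}\big(f(x,v)-f(x,v-u)\big)$$
is locally Lipschitz and $-G$ satisfies (H-1). Theorem 2 of [12] states that under (P) and (G), uniqueness for $g=0$ forces all stationary solutions to be bounded. The converse was posed there as an open problem.

We prove the converse when the absorption at different levels is comparable, uniformly in $x$. With $f^-=\max(-f,0)$, this means that for each $K>1$ there is $N_K$ such that
$$f^-(x,v)\le N_K\big(1+f^-(x,u)\big)\quad\text{for } x\in\mathbb R^n,\ 0\le v\le K,\ K^{-1}\le u\le K.\tag{F-3}$$
This is automatic for $f=f(u)$. It also holds for $V(x)u-\gamma(x)u^p$ with $V$ bounded and $\gamma>0$ arbitrary.

**Theorem 5.** *Assume (F-2), (F-3), and that each $-F_R$ satisfies (H-1) and (H-3). If all stationary solutions are bounded, then $u=0$ is the only solution of (1.1) with $g=0$. In particular, under (P), (G) and (F-3) the two properties are equivalent, for every $L$.*

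The next three examples have $n=1$ and satisfy (P). Write $\chi(u)=(u(1-u))_+$.

**Example 2.** Let $y=\tanh x$, $L=d^2/dy^2$ and $f=-u^2-(1-y^2)^{-2}(u-1)_+^2$. Then $f$ is concave in $u$ and (G) holds. All stationary solutions are bounded, yet uniqueness fails for $g=0$. So the equivalence proposed in [12] is false without a condition such as (F-3).

**Example 3.** Let $h(u)=u^2+\sum_{j\ge1}K_j\chi(u-2j-1)$, with sufficiently large $K_j$. Put $f=-h$, $W=\sqrt{1+x^2}$ and $L=W^3h(W)\,d^2/dx^2$. Then $W$ is an unbounded stationary solution, yet uniqueness holds for $g=0$. So, contrary to a conjecture in [12], condition (G) cannot be removed, even for $f=f(u)$.

**Example 4.** Let $L=d^2/dx^2$ and $f=-u^2-Kx^4\chi(u)$, with $K$ large. Then (1.1) has two bounded solutions with $g\equiv2$. This disproves the conjecture in [12] that (P) and the growth conditions on $L$ give uniqueness for all initial data.

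Two questions are not settled here. When (H-1) and (H-2) hold but (H-3) fails, we do not characterize the operators which admit a universal bound. We also do not treat uniqueness for $\Delta$ when (1.4) fails.

Theorem 1 is proved in Section 2, using a barrier whose speed of descent is controlled by the Hardy–Littlewood maximal theorem. Theorem 3 is proved in Section 3 with fast travelling waves, and is then used for Theorem 2 in Section 4. Sections 5 and 6 contain the proofs of Theorems 4 and 5, and Section 7 verifies Examples 2–4.

We use freely the comparison principle on bounded domains, solvability between ordered sub- and supersolutions, and the local compactness of locally bounded families of solutions; see [9]. Compactness holds up to $t=0$ when the initial data agree locally.

## 2. Proof of Theorem 1

It suffices for part i to prove (1.3). Indeed, (1.3) shows that the supremum of all solutions is locally bounded for $t>0$, so it has a continuous majorant. We may assume that $\tau$ and $\rho$ are finite. Put
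$$P(s,a)=H(s)-H(a),\qquad m(a)=\inf_{s>a}\frac{P(s,a)}{s-a}.$$
The function $m$ is the one-sided minimal function of $h$; compare [2].

**Lemma 1.** *The function $m$ is continuous, $0<m\le h$, and $\int_A^\infty h/m^2\le4\tau(A)$.*

**Proof.** By Cauchy–Schwarz, $P(s,a)/(s-a)\ge(s-a)/\tau(a)$. So, locally in $a$, the infimum may be taken over a fixed compact range of $s-a$. On this range the quotient, extended by $h(a)$ at $s=a$, is positive and jointly continuous. This proves the first two claims.

Let $k=(H^{-1})'$. With $y=H(a)$,
$$\frac1{m(a)}=\sup_{r>0}\frac1r\int_y^{y+r}k=:k^*(y).$$
The one-sided maximal inequality $\|k^*\|_2\le2\|k\|_2$ of [4] gives
$$\int_A^\infty\frac h{m^2}\,da=\int_{H(A)}^\infty(k^*)^2dy\le4\int_{H(A)}^\infty k^2dy=4\tau(A).\qquad\square$$

The profile $W_a$ satisfies $\frac12(W_a')^2=P(W_a,a)$. We modify $P$ to leave room for a time derivative. For $s\ge a$ define
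$$p(s,a)=P(s,a)+\min_{a\le r\le s}\Big\{P(r,a)-\tfrac12m(r)(s-r)\Big\}.\tag{2.1}$$

**Lemma 2.** *The function $p$ is continuous, and:*

*i. $\frac12P\le p\le P$;*

*ii. $p(s,a')\ge p(s,a)-2P(a',a)$ for $a\le a'\le s$;*

*iii. if $s>a$, every minimizer $r$ in (2.1) satisfies $r<s$ and $m(r)\ge m(a)$.*

**Proof.** Continuity is clear. The upper bound in i comes from $r=a$, and the lower bound from $m(r)(s-r)\le P(s,r)$. For ii, use a minimizer for $p(s,a')$ as a competitor for $p(s,a)$. For iii, comparison with $r=a$ gives $m(r)(s-r)\ge m(a)(s-a)>0$. $\square$

Set
$$X(s,a)=\int_s^\infty\frac{d\sigma}{\sqrt{2p(\sigma,a)}} .$$
By Lemma 2 and dominated convergence, $X$ is continuous on $\{s\ge a\}$, and $X(a,a)\le\sqrt2\rho(a)$. Define $\Phi(\xi,a)$ by $X(\Phi,a)=\xi$ for $0<\xi<X(a,a)$, and by $\Phi=a$ for $\xi\ge X(a,a)$. Then $\Phi$ is continuous and is $C^1$ in $\xi$, with $\Phi_\xi=-\sqrt{2p(\Phi,a)}$. Also $\Phi\to\infty$ as $\xi\to0$, locally uniformly in $a$.

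Given $\epsilon>0$, let $T=\epsilon^{-1}\int_A^\infty h/m^2$. Define $a(t)$ on $(0,T]$ by $\int_{a(t)}^\infty h/m^2=\epsilon t$. Then $a(0+)=\infty$, $a(T)=A$, and
$$\frac d{dt}H(a(t))=-\epsilon\, m(a(t))^2,\qquad a'(t)\ge-\epsilon\, m(a(t)).\tag{2.2}$$

**Lemma 3.** *For each $\xi>0$, the function $t\mapsto\Phi(\xi,a(t))-9\epsilon\int_t^Tm(a(t'))\,dt'$ is nondecreasing.*

**Proof.** Write $\psi(t)=\Phi(\xi,a(t))$. Fix $t$ with $s:=\psi(t)>a:=a(t)$. For $t'<t$ close to $t$, put $\delta=P(a(t'),a)$. By Lemma 2-ii, for $s'$ near $s$,
$$X(s',a(t'))\le\int_{s'}^\infty\big(2p(\sigma,a)-4\delta\big)^{-1/2}d\sigma .$$
The right side is $C^1$ in $(s',\delta)$ near $(s,0)$. Let $\tilde s(\delta)$ be the value of $s'$ at which it equals $\xi$. Then $\psi(t')\le\tilde s(\delta)$ and $\tilde s(0)=s$. Moreover,
$$
\begin{aligned}
\tilde s'(0)&=2\sqrt{2p(s,a)}\int_s^\infty(2p(\sigma,a))^{-3/2}d\sigma\\
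&\le2\sqrt{2P(s,a)}\int_0^\infty\max\big(P(s,a),\,m(a)\sigma\big)^{-3/2}d\sigma=\frac{6\sqrt2}{m(a)} .
\end{aligned}
$$
By (2.2), the lower left Dini derivative of $\psi$ at $t$ exceeds $-9\epsilon m(a)$. This proves the assertion on every interval where $\psi(t)>a(t)$. By (2.2), the assertion also holds on all of $(0,T]$ with $a(t)$ in place of $\psi(t)$. Since $\psi$ is continuous and $\psi(t)\ge a(t)$, the lemma follows. $\square$

We now prove (1.3). Let $d(x)=c_1R(e^{-N|x|^2/R^2}-e^{-N})$. For $N$ large and $c_1$ small there is $\theta\in(0,1)$, depending only on the quantities allowed in the theorem, such that
$$Ld\ge0\ \text{ and }\ \theta\le\Gamma(d)\le1\ \text{ for } R/2\le|x|\le R,\qquad d\ge\theta R\ \text{ on }\bar B_{R/2}.$$
Take $\epsilon=\theta/20$ and $c=\theta/80$. The hypotheses of (1.3) give $T\le t$, and $X(a,a)<\theta R$ for all $a\ge A$. After a shift in time we may suppose that the cylinder is $\bar B_R\times[0,T]$.

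Put $U(x,t)=\Phi(d(x),a(t))$. This function tends to infinity at the parabolic boundary and equals $a(t)$ on $\bar B_{R/2}$. It is enough to show that $u<U$.

If not, there is a first point of contact $(x_0,t_0)$. Write $a=a(t_0)$ and $s=u(x_0,t_0)$. At this point $\nabla u=\nabla U$, and Lemma 3 gives
$$u_t\ge-9\epsilon m(a)>-\tfrac12\theta m(a).\tag{2.3}$$
We will use the following consequence of Taylor's formula. If a $C^2$ function and its gradient vanish at $x_0$, and the function is nonpositive near $x_0$ on one side of a sphere through $x_0$, then its Hessian at $x_0$ is nonpositive.

Suppose first that $s=a$. Then $\nabla u(x_0,t_0)=0$, and $u(\cdot,t_0)\le a$ on the closed ball $\{d\ge X(a,a)\}$, which contains $x_0$. Thus $Lu\le0$ at the contact point, and $u_t\le-h(a)\le-m(a)$. This contradicts (2.3).

Suppose next that $s>a$, so that $|x_0|>R/2$. Let $r$ be a minimizer for $p(s,a)$, and put
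$$\tilde p(\sigma)=P(\sigma,a)+P(r,a)-\tfrac12m(r)(\sigma-r).$$
Then $\tilde p\ge p(\cdot,a)$ on $[s,\infty)$, with equality at $s$. Let $\tilde\Phi$ be the local $C^2$ solution of $\tilde\Phi'=-\sqrt{2\tilde p(\tilde\Phi)}$ with $\tilde\Phi(d(x_0))=s$. Near $x_0$, on the side $|x|\ge|x_0|$, we have $u\le U\le\tilde\Phi(d)$, and the values and gradients agree at $x_0$. Hence, by Lemma 2-iii,
$$Lu\le\tilde\Phi''\,\Gamma(d)+\tilde\Phi'\,Ld\le\big(h(s)-\tfrac12m(r)\big)\Gamma(d)\le h(s)-\tfrac12\theta m(a).$$
So $u_t\le-\frac12\theta m(a)$, which again contradicts (2.3). Part i is proved.

For part ii we begin with a standard observation.

**Lemma 4.** *Under (F-1), a universal bound for any one $L$ implies that $h=-f$ satisfies (H-1).*

**Proof.** The solutions of $v'=f(v)$, $v(0)=k$, solve (1.1), so $v(1)$ is bounded independently of $k$. If $f(k)\ge0$, then $v(1)\ge k$. Hence $h$ is eventually positive. If $\tau$ were infinite, $v(1)$ would tend to infinity with $k$. $\square$

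Now suppose that (H-3) fails, so that $\rho(a_j)>\delta>0$ for some sequence $a_j\to\infty$. Let $y=\delta\tanh x_1$ and $L=\partial_y^2+\sum_{i\ge2}\partial_i^2$. In the variables $x$, this is an elliptic operator with smooth coefficients on $\mathbb R^n$. The functions $W_{a_j}(y)\ge a_j$ are stationary solutions, so no universal bound exists. $\square$

## 3. Proof of Theorem 3

We first estimate the width of a travelling wave.

**Lemma 5.** *Assume (H-1) and (H-2), and let $\gamma>0$. The solution of*
$$\phi''+\gamma\phi'=h(\phi),\qquad\phi(0)=a\ge u_0,\qquad\phi'(0)=0$$
*increases to infinity at a point $\omega\le\sqrt3\,\rho(a)+\frac32\gamma\tau(a)$. If $h$ is nondecreasing on $[a,\infty)$, then $\phi''\ge0$.*

**Proof.** Let $[0,\omega)$ be the maximal interval. The formula
$$\phi'(\xi)=\int_0^\xi e^{-\gamma(\xi-\zeta)}h(\phi(\zeta))\,d\zeta$$
shows that $\phi'>0$ on $(0,\omega)$, and that $\phi\to\infty$ if $\omega<\infty$. It also gives $\gamma\phi'\le h(\phi)$ in the monotone case. Put
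$$z=\frac{h(\phi)}{\phi'},\qquad \eta=\frac\gamma{(\phi')^2}\int_0^\xi(\phi')^2 .$$
Then $\eta(0+)=0$, and
$$\int_0^\omega\frac{d\xi}z\le\tau(a),\qquad P(\phi,a)=(\tfrac12+\eta)(\phi')^2,\qquad \eta'=\gamma-2(z-\gamma)\eta .$$
Where $\eta\le1$ we have $1\le\sqrt3\,\phi'/\sqrt{2P(\phi,a)}$. So this set has measure at most $\sqrt3\rho(a)$.

Fix $\xi_1<\omega$ and let $E=\{\xi<\xi_1:\eta>1\}$. On $E$ we have $(\log\eta)'\le3\gamma-2z$, while $\int_E(\log\eta)'=\log^+\eta(\xi_1)\ge0$. Thus $\int_Ez\le\frac32\gamma|E|$, and
$$|E|^2\le\int_Ez\int_E\frac1z\le\tfrac32\gamma|E|\tau(a).$$
Letting $\xi_1\to\omega$ completes the proof. $\square$

We prove the bound in Theorem 3 for any $h$-subsolution $u$ on $\mathbb R^n\times[0,\infty)$. The first step is to show that
$$u\text{ is bounded above on }\mathbb R^n\times[t_1,T]\quad\text{for all } 0<t_1<T.\tag{3.1}$$
Take $C\ge1$ in (L-1) and (L-2). Choose $d_0>\min d$ so that (L-2), if assumed, holds on $\{d\ge d_0\}$. Let $a$ be large; in particular, let it exceed $u$ on $\{d\le d_0\}\times[0,T]$.

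For a speed $\kappa>0$, put $\gamma=C(\kappa+C(d_0+\kappa T))$. Let $\phi$ and $\omega$ be given by Lemma 5 for the rate $h/(2C)$, and extend $\phi$ by $a$ to the negative axis. Then
$$\limsup_{\kappa\to\infty}\omega/\kappa\le C_T\tau(a),\qquad C_T=3C^2(1+CT).$$
On the bounded region $\{d_0\le d<d_0+\kappa t,\ 0<t\le T\}$, consider $U=\phi(d-d_0-\kappa t+\omega)$. Under either hypothesis of the theorem, $\Gamma(d)\phi''\le\frac12h(\phi)-\gamma\phi'/C$. Therefore
$$LU-U_t=\Gamma(d)\phi''+(Ld+\kappa)\phi'\le\tfrac12h(U).$$
We have $U>u$ on the inner boundary, and $U\to\infty$ at the outer boundary. The last inequality excludes a first contact between $u$ and $U$. (Where the argument of $\phi$ is zero, apply it to the $C^2$ majorant $\phi(|\cdot|)$.) Thus $u\le a$ wherever $d\le d_0+\kappa t-\omega$.

Letting $\kappa\to\infty$ gives $u\le a$ for $C_T\tau(a)<t\le T$. Since $\tau(a)\to0$ as $a\to\infty$, (3.1) follows.

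Now let $A\ge u_0$ and $T>\tau(A)$. Put $t_1=T-\tau(A)$, and define $v$ on $(t_1,T]$ by $\tau(v(t))=t-t_1$. Let $a>u_0$ bound $u$ on $\mathbb R^n\times[t_1,T]$. Choose $\mu$ so that $\mu-C$ exceeds the Lipschitz constant of $h$ on $[u_0,a]$. For $\eta>0$, the function $U=v+\eta e^{\mu t}d$ satisfies
$$U_t-LU\ge-h(v)+(\mu-C)(U-v)>-h(U)\quad\text{wherever } U\le a .$$
It tends to infinity as $t\to t_1$ or $|x|\to\infty$. Hence $u\le U$, and letting $\eta\to0$ gives $u(\cdot,T)\le A$. The case $T=\tau(A)$ follows by continuity.

Finally, assume (F-2) and $g=0$. Extend $u$ by zero to negative times. Then $u(x,t-1)$ is an $h$-subsolution, so $u$ is bounded. Since $u_t\le Lu+C_0u$, comparison gives $u\le\eta e^{(C+C_0)t}d$ for every $\eta>0$. Thus $u=0$. $\square$

## 4. Proof of Theorem 2

Theorem 3 shows that (c) implies (b), and (b) implies (a). In view of Lemma 4, it remains to prove the following.

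**Proposition 1.** *Assume (F-1), and let $h=-f$ be an absorption rate for which (H-2) fails. For every $L$ and every $a\ge u_0$ there is a stationary solution with $\max_{\bar B_1}W=a$.*

The proof needs an estimate of Harnack type. For monotone $h$ and divergence form operators, such estimates are due to Julin [6]; see also [14]. Like [6], we compare the growth of the maximum with the size of level sets. We also use the doubling of variables of Ishii and Lions [5].

**Proof.** For $k\ge2$ let $h_k(s)=\min(h(s_+),k)$, a bounded function. To $v\in C(\bar B_k)$ associate the solution of $Lu=h_k(v)$ in $B_k$ which is constant on $\partial B_k$ and has $\max_{\bar B_1}u=a$. By $W^{2,p}$ estimates, this map is continuous and has precompact range. Schauder's theorem gives a fixed point $u=u_k$, which is $C^2$ in $B_k$.

Since $Lu>0$ where $u\ge a$, there is no interior local maximum at such heights. So the boundary value exceeds $a$. Since $Lu\le0$ where $u<0$, we have $u\ge0$.

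It suffices to bound $s_0=\max_{\bar B_R}u$ independently of $k>2R+4$, for each $R\ge2$. A subsequence of $u_k$ then converges to the required solution. Below, constants do not depend on $k$. We may assume $s_0\ge8a$. Put
$$s_1=\max_{\bar B_{R+1}}u,\qquad H_k(s)=\int_0^s(h_k)_+,\qquad q(s)=s+\sqrt{H_k(s)},\qquad \ell(s)=\frac s{q(s)}\le1 .$$

*Step 1: growth of the maximum.* Choose $N$ with $L|x|^{-N}\ge0$ for $1\le|x|\le R+1$. For $1\le r\le R+1$, write $\xi=1-r^{-N}$ and $\mathcal M(\xi)=\max_{\bar B_r}u$. This function is continuous and strictly increasing, and $\mathcal M(0)=a$.

If a $C^2$ function $\phi$ touches $\mathcal M$ from above, then $\phi(1-|x|^{-N})$ touches $u$ from above. At the contact point $\phi'\ge0$, and hence $\phi''\ge ch_k(\mathcal M)$. Thus $\mathcal M''\ge ch_k(\mathcal M)$ in the viscosity sense, and therefore in the sense of distributions. So $\mathcal M$ is convex, and its left derivative satisfies
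$$\mathcal M'\ge\mathcal M-a,\qquad (\mathcal M')^2\ge2c\int_a^{\mathcal M}h_k .$$
For $s=\mathcal M(\xi)\in[s_0,s_1]$, let $\delta(s)=s/\mathcal M'(\xi)$. We obtain
$$\delta(s)\le C\ell(s),\qquad \int_{s_0}^{s_1}\delta(s)\frac{ds}s=R^{-N}-(R+1)^{-N}.\tag{4.1}$$
If $\mathcal M(\xi')=s/2$, convexity gives $\xi-\xi'\ge\delta(s)/2$. Hence there is $y\in B_{R+1}$ with
$$u(y)=s/2,\qquad u\le s\ \text{ on }B_{\delta(s)/(2N)}(y).\tag{4.2}$$

*Step 2: two local estimates.* For $\mu>0$ let $\Theta_\mu(s)=\int_0^s(1+H_k/\mu^2)^{-1/2}$. The function $z=\Theta_\mu(u)$ satisfies
$$Lz\le\Theta_\mu'(u)\,(h_k(u))_+\Big(1-\frac{\Gamma(z)}{2\mu^2}\Big).\tag{4.3}$$
We claim that there is $\sigma\in(0,1)$ such that, for $|y|\le R+2$ and $0<r\le\sigma\ell(s)$:

(A) if $s\ge8a$, $u(y)=s/2$ and $u\le s$ on $B_r(y)$, then $u\ge s/4$ on $B_{\sigma r}(y)$;

(B) if $u\ge s$ on $B_r(y)$, then $u\ge s/2$ on $B_{(1+\sigma)r}(y)$.

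Take $\mu=2q(s)$, so that $\frac78\le\Theta_\mu'\le1$ on $[0,s]$. Let $v(x)=u(y+rx)/s$ and $\zeta(x)=z(y+rx)/s$. Let $L_r$ be the rescaled operator, with coefficients $\mathcal A(y+rx)$ and $rb(y+rx)$. Then $0\le\zeta\le v$, and by (4.3),
$$L_r\zeta\le0\quad\text{wherever }|\nabla\zeta|\ge C\sigma.\tag{4.4}$$

For (B), let $\beta=\frac78(|x|^{-N'}-2^{-N'})/(1-2^{-N'})$ on $1\le|x|\le2$, with $N'$ so large that $L_r\beta>0$. We have $\zeta\ge\beta$ on the boundary, and $|\nabla\beta|$ is bounded below. For small $\sigma$, (4.4) excludes an interior minimum of $\zeta-\beta$. So $v\ge\beta$, which gives (B).

For (A), we show that for a large constant $K$,
$$v(x)-\zeta(x')-K|x-x'|^{1/2}-4|x|^2\le\tfrac18\quad\text{on }\bar B_1\times\bar B_1.\tag{4.5}$$
Suppose that the maximum exceeds $\frac18$, and let $(x,x')$ attain it. Since $v\le1$ and $v-\zeta\le\frac18$, we have $v(x)>\frac18$, $|x|<\frac12$ and $0<\epsilon:=|x-x'|<K^{-2}$. Both points are interior, and $|\nabla\zeta(x')|\ge1$. Hence $L_rv(x)\ge0\ge L_r\zeta(x')$ if $\sigma$ is small.

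Let $\Sigma,\Sigma'$ be the positive square roots of the diffusion matrices at $x,x'$. Put
$$e=\frac{x-x'}\epsilon,\qquad \nu=\frac{\Sigma^{-1}e}{|\Sigma^{-1}e|},\qquad Q=I-2\nu\nu^T,\qquad B=\Sigma-\Sigma'Q .$$
By uniform continuity, $B=2e\nu^T/|\Sigma^{-1}e|+o(1)$ as $K\to\infty$. The second derivatives of the left side of (4.5) in the directions $(\Sigma e_i,\Sigma'Qe_i)$ are nonpositive. Summing over $i$ and adding the drift terms gives
$$L_rv(x)-L_r\zeta(x')\le C+CK\epsilon^{-1/2}+K\epsilon^{-3/2}\operatorname{tr}\big(B^T(\tfrac12I-\tfrac34ee^T)B\big).$$
The trace equals $-|\Sigma^{-1}e|^{-2}+o(1)$, so the right side is negative for large $K$. This contradiction proves (4.5). Taking $x=0$ gives $v(x')\ge\frac38-K|x'|^{1/2}$, and (A) follows.

*Step 3: a ball of fixed size.* Let $w(s)$ be the largest $r\in[0,1]$ such that $u\ge s$ on some open ball $B_r(y)$ with $|y|\le R+1$. The function $w$ is nonincreasing and vanishes for large $s$. Applying (B) to all sub-balls of radius $\min(w(s),\sigma\ell(s))$ gives
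$$w(s/2)\ge\min\big\{1,\ w(s)+\sigma\min(w(s),\sigma\ell(s))\big\}.$$
For $s\in[s_0,s_1]$, (4.1), (4.2) and (A) give $w(s/4)\ge c\delta(s)$. Also $\ell(s/4)\ge\ell(s)/4\ge c\delta(s)$. So either $w(s_0/8)=1$, or
$$w(s/8)-w(s/4)\ge c\delta(s)\quad\text{on }[s_0,s_1].$$
The integral of the left side against $ds/s$ is at most $w(s_0/8)\log2$. By (4.1), in both cases $w(s_0/8)\ge r_0$ for a constant $r_0\in(0,1]$.

*Step 4: conclusion.* We have $u\ge s_0/8$ on a ball $B_{r_0}(y)$ with $|y|\le R+1$. On $r_0\le|x-y|\le R+2$, take a radial function $\beta$ as in Step 2, with boundary values $1$ and $0$, with $L\beta>0$ and with $|\nabla\beta|\ge c$.

Let $Z=\Theta_1(s_0/8)$. If $Z$ exceeds a constant, (4.3) excludes an interior minimum of $\Theta_1(u)-Z\beta$. Then $a\ge u(0)\ge cZ$. In all cases, therefore,
$$\int_0^{s_0/8}\Big(1+\int_0^sh_+\Big)^{-1/2}ds\le Z\le C .$$
Since (H-2) fails, this bounds $s_0$. $\square$

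## 5. Proof of Theorem 4

Assume (H-2), and let $g=0$. Fix $a\ge u_0$ and $R>n\rho(a)$. For $|x|\ge R$ put $\xi=\frac Rn(1-(R/|x|)^n)$, so that $|\nabla\xi|\le1$ and $\Delta\xi\le0$. The function $W_a(\xi)$, extended by $a$ to $B_R$, is a locally $C^{1,1}$ supersolution which blows up on a sphere. Hence $u(0,t)\le a$. By translation, $u\le a$ everywhere. Then $u=0$, as at the end of Section 3.

Now suppose that (H-2) fails. It suffices to treat $n=1$. Let $q_0(s)=(1+2\int_0^sh_+)^{1/2}$, so that
$$\int_0^\infty\frac{ds}{q_0}=\infty,\qquad \int_0^\infty\frac{1+s}{q_0^2}\,ds<\infty.\tag{5.1}$$
We construct a front which enters from infinity, by prescribing its slope $q(s,t)$ at height $s$. For $t>0$, let $S(\cdot,t)$ solve
$$S_s=\frac{1+s}{q^2},\qquad q=q_0(s)+\frac{1+s}{\sqrt S},\qquad S(\infty,t)=\frac t2 .\tag{5.2}$$
Call the right side of the differential equation $\mathcal R(s,S)$. It satisfies
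$$0<\mathcal R\le\min\Big(\frac{1+s}{q_0^2},\frac S{1+s}\Big),\qquad 0\le\partial_S\mathcal R\le\frac{\mathcal R}S .$$
By (5.1) and the contraction principle, (5.2) has a unique solution near $s=\infty$. It extends to $[0,\infty)$ and stays positive, because $S/(1+s)$ is nonincreasing. It is $C^1$ in $t$, with
$$S_t=\tfrac12\exp\Big(-\int_s^\infty\partial_S\mathcal R\Big)\in(0,\tfrac12].$$
Define
$$X(s,t)=\int_0^s\frac1{q_0}+\int_s^\infty\Big(\frac1{q_0}-\frac1q\Big).$$
This is finite by (5.1), and it increases to infinity with $s$. We have $X_s=1/q$ and
$$-X_t=\int_s^\infty\tfrac12S^{-3/2}S_tS_s\le\tfrac12S^{-1/2},\qquad q_s=q_0'+S^{-1/2}\Big(1-\frac{(1+s)S_s}{2S}\Big)\ge q_0'+\tfrac12S^{-1/2}.$$
Define $w(x,t)$ by $X(w,t)=x$ for $x>X(0,t)$, and by $w=0$ otherwise. Where $w>0$,
$$w_{xx}-w_t=q(q_s+X_t)\ge q_0q_0'\ge h(w).$$
As $t\to0$ we have $q\to\infty$, so $X(0,t)\to\infty$ by Fatou's lemma and (5.1). Thus $w$ is a nontrivial subsolution which vanishes on each bounded interval for small $t$.

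Fix $a\ge u_0$. The function $W_a$ exists on all of $\mathbb R$. Since $q_0^{-3}$ is integrable, the inverse of its increasing branch satisfies
$$W_a^{-1}(s)=\int_a^s\big(q_0^2-q_0(a)^2\big)^{-1/2}\le\int_0^s\frac1{q_0}+C\le X(s,t)+C .$$
Hence $w(x,t)\le W_a(x+C)$. Solve the equation on $(-R,R)$ with zero initial data and boundary data $w$. The solutions lie between $w$ and $W_a(\cdot+C)$. A subsequence converges, as $R\to\infty$, to a nontrivial solution of (1.1) with $g=0$. $\square$

## 6. Proof of Theorem 5

Let $\mathcal S$ be the class of continuous $w\ge0$ on $\mathbb R^n\times\mathbb R$ which vanish for $t\le0$ and satisfy $w_t\le Lw+f(x,w)$ classically on $\{w>0\}$. We first find one stationary solution which dominates all of $\mathcal S$.

By (1.3), there is a constant $k_R$ which bounds every $w\in\mathcal S$ on $\bar B_R\times\mathbb R$ and satisfies $F_R(k_R)<0$. Let $U_R$ solve the equation in $B_R$ with initial and boundary values $k_R$. It is nonnegative, and as $t\to\infty$ it decreases to a solution $W_R$ of the stationary equation in $B_R$. By comparison, $U_R$ dominates every time translate of every $w\in\mathcal S$. Hence $w\le W_R$.

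By (1.3) again, the functions $W_R$ are locally uniformly bounded. A subsequence converges to a stationary solution $W$ which dominates $\mathcal S$. By hypothesis, $W\le K-1$ for some $K>1$.

Suppose that $u\not\equiv0$ solves (1.1) with $g=0$. Extended by zero, $u$ belongs to $\mathcal S$, so $u\le K$. Take $C_0\ge0$ in (F-2), and put
$$\mu=C_0+1,\qquad z=e^{-\mu t}u,\qquad \sigma=\sup z\in(0,K].$$
For $N\ge2K/\sigma$ define
$$w=\big(K-N(\sigma-z)\big)_+ .$$
Then $\sup w=K$, and $w=0$ for $t\le0$. Where $w>0$ we have $z>\sigma/2$, and so $u\ge\sigma/2$ and $e^{-\mu t}\ge\sigma/(2K)$. At these points, by (F-2),
$$w_t-Lw=Ne^{-\mu t}\big(f(x,u)-\mu u\big)\le-\frac{N\sigma}{2K}\Big(\frac\sigma2+f^-(x,u)\Big).$$
By (F-3), for large $N$ the right side is at most $-f^-(x,w)\le f(x,w)$. Thus $w\in\mathcal S$, and so $w\le K-1$. This contradicts $\sup w=K$.

The final assertion follows by combining this with Theorem 2 of [12], quoted in Section 1. $\square$

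## 7. Verification of Examples 2–4

**Example 2.** Let $W$ be stationary. Fix $y_0\in(-1,1)$ and put $\delta=1-|y_0|$. For $|y-y_0|\le\delta/2$ we have $1-y^2\le3\delta$. So $V(\xi)=W(y_0+\delta\xi/2)-1$ satisfies $V''\ge V_+^2/36$ on $[-1,1]$. By (1.3), $W(y_0)$ is bounded by an absolute constant.

On the other hand, solve $u_t=u_{yy}-u^2$ on $(-1,1)$ with zero initial data and boundary values $\min(t,1)$. The solution takes values in $[0,1]$, so it is a nontrivial solution of (1.1) with $g=0$.

**Example 3.** Since $W''=W^{-3}$, we have $LW=h(W)$. Let
$$I_j=\{x>0:2j^2\le W\le2j^2+1\},$$
and let $x_j$ be its midpoint. This interval has length at least $1$. On $\pm I_j$ the coefficient of $L$ is at most $\Lambda_j=(2j^2+1)^5$, whatever the constants $K_i$ may be.

Put $a_j=2j+\frac32$. By dominated convergence we can choose $K_j$ so large that $\sqrt{\Lambda_j}\,\rho(a_j)<\frac12$, regardless of the other $K_i\ge0$. The functions $W_{a_j}((x\mp x_j)/\sqrt{\Lambda_j})$ are then supersolutions which blow up inside $\pm I_j$. So any solution with $g=0$ satisfies $u(\pm x_j,t)\le a_j$.

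Let $V\ge1$ be smooth and equal to $|x|$ for $|x|\ge2$. Then $LV\le CV$. Comparison on $[-x_j,x_j]$ gives $u\le a_jx_j^{-1}e^{Ct}V$. Since $a_j/x_j\to0$, we conclude that $u=0$.

**Example 4.** Let $v(t)=2/(1+2t)$. Solve the equation on $(-R,R)$ with initial and boundary data $v$, and let $R\to\infty$ along a subsequence. This gives a bounded solution which equals $v$ for $t\le\frac12$. Using instead zero boundary data, with $g$ cut off near $\pm R$, gives another bounded solution $u$. We show that the two differ.

Let $\zeta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\frac1{20},\infty)$. Put
$$\phi(\xi)=\tfrac14+10\int_0^\xi\zeta(s)e^{-s-s^2}ds,\qquad U(x,t)=\phi(\xi),\quad \xi=t^{-3}-xt^{-2}.$$
For $0<t\le1$,
$$U_{xx}-U_t=t^{-4}\big(\phi''+(1+2t^3\xi)\phi'\big)\le10\,t^{-4}\zeta'(\xi)e^{-\xi-\xi^2}.$$
The right side vanishes unless $0\le\xi\le\frac1{20}$. In that range $\frac14\le U\le\frac34$ and $x\ge1/(2t)$. So for large $K$ it is at most $Kx^4\chi(U)$, and $U$ is a positive supersolution.

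As $t\to0$, $U\to\phi(\infty)>2$ uniformly on $[-R,R]$. Hence $u\le U$. In particular $u(2,\frac12)\le\frac14<1=v(\frac12)$. $\square$

## References

1. C. Bandle, G. Díaz and J. I. Díaz, *Solutions d'équations de réaction-diffusion non linéaires explosant au bord parabolique*, C. R. Acad. Sci. Paris Sér. I Math. 318 (1994), 455–460.
2. D. Cruz-Uribe, C. J. Neugebauer and V. Olesen, *The one-sided minimal operator and the one-sided reverse Hölder inequality*, Studia Math. 116 (1995), 255–270.
3. S. Dumont, L. Dupaigne, O. Goubet and V. Rădulescu, *Back to the Keller–Osserman condition for boundary blow-up solutions*, Adv. Nonlinear Stud. 7 (2007), 271–298.
4. G. H. Hardy and J. E. Littlewood, *A maximal theorem with function-theoretic applications*, Acta Math. 54 (1930), 81–116.
5. H. Ishii and P.-L. Lions, *Viscosity solutions of fully nonlinear second-order elliptic partial differential equations*, J. Differential Equations 83 (1990), 26–78.
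6. V. Julin, *Generalized Harnack inequality for semilinear elliptic equations*, arXiv:1504.06061.
7. J. B. Keller, *On solutions of $\Delta u=f(u)$*, Comm. Pure Appl. Math. 10 (1957), 503–510.
8. A. A. Kon'kov and A. E. Shishkov, *On stabilization of solutions of higher order evolution inequalities*, arXiv:1803.06757.
9. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
10. T. Nguyen Phuoc and L. Véron, *Local and global properties of solutions of heat equation with superlinear absorption*, arXiv:1002.4737.
11. R. Osserman, *On the inequality $\Delta u\ge f(u)$*, Pacific J. Math. 7 (1957), 1641–1647.
12. R. G. Pinsky, *Reaction diffusion equations with super-linear absorption: universal bounds, uniqueness for the Cauchy problem, boundedness of stationary solutions*, arXiv:math/0408332.
13. A. Shishkov and L. Véron, *Admissible initial growth for diffusion equations with weakly superlinear absorption*, arXiv:1503.08532.
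14. B. Sirakov and A. Sobral, *Keller–Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients*, arXiv:2510.23834.
15. L. Véron, *A note on maximal solutions of nonlinear parabolic equations with absorption*, arXiv:0906.0669.
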